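# Exact Progenitor Constraints for Sequential Black-Hole Mergers in Hierarchical Triples, and Their Extension Beyond Orbit Averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** The delay between two successive black-hole mergers in a hierarchical triple carries information about the outer orbit. Heinze and Cao extracted it numerically, using Peters' equations and a ceiling on the recoil, but only 21% of the compatible systems on their broad grid passed their reliability test. We treat this inverse problem analytically and then drop orbit averaging. For Peters evolution we obtain the exact least recoil, the exact lower endpoints of the outer semi-major axis and eccentricity, and a two-sided formula for the minimum-recoil map. We derive the band of strong constraints, previously known from a fit, and show that the reported incompatibility at long delays does not occur in the model. We then resolve individual pericenter passages, including the recapture of an unbound remnant, and derive bounds valid for any number of remaining orbits. These confine the separation of the tertiary to a finite interval even when no eccentricity is measured. For GW190514–GW190521, with a recoil below 500 km/s and the fiducial stability limit, the detector-frame interval is 0.057–4.3 AU.

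## I. INTRODUCTION

When the inner binary of a black-hole triple merges, its remnant recoils and may later merge with the tertiary. Several pairs of gravitational-wave events have been proposed as such sequences [2], most recently GW230729 and GW231118 [3]. None is established. A useful test is whether any stable triple could have produced the second event so soon after the first.

The ingredients of this test are well studied. The response of an orbit to a sudden kick is known from supernova dynamics [4]. Lu, Beniamini, and Bonnerot [5] showed that a recoil can cause a second merger by canceling the outer angular momentum, and related mechanisms appear in Refs. [6,7]. These works address the forward problem of rates and delays.

The inverse problem was posed by Heinze and Cao [1]. They combined Peters' equations [8], a stability criterion [9], and a recoil ceiling, and scanned the outer orbits of 19130 systems numerically. They found a narrow band of strong constraints and fitted its location. Their main limitation is orbit averaging, which can fail when few orbits remain [10–12]. Of the 3464 compatible systems on their broad grid, 2732 fail their reliability test, as do 16 of the 20 compatible entries in their table of candidates. For these cases they consider their constraints unreliable.

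Here we replace the scan by explicit formulas and remove the restriction on the number of orbits. The formulas follow from comparing two angular momenta at each separation: the least that a stable triple can have, and the greatest that permits a merger on time.

Section II sets up the problem, and Sec. III solves it for Peters evolution. Section IV treats resolved pericenter passages. Section V applies the results to the atlas and to observed pairs, and Sec. VI discusses their scope. All new numbers are evaluations of the formulas given here. We ran no simulations or scans.

## II. PHYSICAL SETUP AND INVERSE PROBLEM

### A. The first merger

We adopt the model of Ref. [1] and work in the detector frame. The inner binary has mass $m_{12}$, its remnant $m_{\rm rem}$, and the tertiary $m_3$. We set $G=c=M=1$, where $M=m_{\rm rem}+m_3$, and define $\eta=m_{\rm rem}m_3/M^2$ and $\mu=(m_{12}+m_3)/M$. We assume $1\le\mu\le2$; typically $\mu\simeq1.02$. In these units the delay is $\tau$, the reference frequency is $\hat f$, and the recoil ceiling is $V$.

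Just before the first merger, the bound outer orbit has separation $R$, radial velocity $u$, and specific angular momentum $h$. The merger leaves $R$ unchanged. The smallest recoil that produces new values $(u',h')$ lies in the orbital plane and has magnitude

$$
v=\left[(u-u')^2+(h-h')^2/R^2\right]^{1/2}. \tag{1}
$$

### B. Stable progenitors

The least restrictive form of the Mardling–Aarseth criterion [1,9] is

$$
a_{\rm out}\ge K\frac{(1+e_{\rm out})^{2/5}}{(1-e_{\rm out})^{6/5}},\qquad K=1.96\,a_{\rm in}\left(1+\frac{m_3}{m_{12}}\right)^{2/5}. \tag{2}
$$

We count the boundary as stable. Numerical examples use the fiducial values of Ref. [1], $a_{\rm in}=700\,m_{12}$ and $V=500$ km/s.

Stable orbits have pericenter at least $K$. For $R\ge K$, the marginally stable orbit with apocenter $R$ has eccentricity $\epsilon(R)$ and angular momentum $h_s(R)$ given by

$$
R=K\frac{(1+\epsilon)^{7/5}}{(1-\epsilon)^{6/5}},\qquad h_s^2=\mu R(1-\epsilon)=\mu K^{5/6}R^{1/6}(1+\epsilon)^{7/6}. \tag{3}
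$$

Every stable orbit through $R$ satisfies

$$
h\ge h_s(R),\qquad a_{\rm out}\ge \frac{R}{1+\epsilon(R)}. \tag{4}
$$

To see this, note that the lower limits which Eq. (2) places on $a_{\rm out}$ and on $h^2=\mu a_{\rm out}(1-e_{\rm out}^2)$ both increase with eccentricity. This gives Eq. (4) when $e_{\rm out}\ge\epsilon$. When $e_{\rm out}\le\epsilon$, it follows from $R\le a_{\rm out}(1+e_{\rm out})$.

Conversely, an orbit with apocenter $R$ and $h_s\le h\le\sqrt{\mu R}$ has $e_{\rm out}\le\epsilon$ and is stable. Differentiating Eq. (3) gives

$$
\gamma\equiv\frac{d\ln h_s}{d\ln R}=\frac{4-3\epsilon}{13-\epsilon}\le\frac4{13}, \tag{5}
$$

which decreases with $R$.

### C. Post-merger target orbits

Let $a$, $e$, and $p=h'^2$ be the semi-major axis, eccentricity, and semilatus rectum of the remnant–tertiary binary, and put $\alpha=1/a$. We count orbits by $dN=dt/P$, with $P=2\pi\alpha^{-3/2}$. With $x=e^2$, Peters' equations [8] read

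$$
\frac{dp}{dN}=-\frac{128\pi\eta}{5p^{3/2}}\left(1+\frac78x\right),\qquad
\frac{d\alpha}{dN}=\frac{128\pi\eta}{5p^{7/2}}\left(1+\frac{73}{24}x+\frac{37}{96}x^2\right). \tag{6}
$$

Their solutions follow the tracks

$$
p=c_0\,\sigma(e),\qquad \sigma=e^{12/19}\left(1+\tfrac{121}{304}e^2\right)^{870/2299}, \tag{7}
$$

and the merger time has the form $T_P=p^4\Theta(e)/\eta$, with $\Theta(0)=5/256$.

We assume that the binary starts below the reference frequency. Wen's peak frequency [13] then relates the reference eccentricity to the track through

$$
c_0=(\pi\hat f)^{-2/3}(1+e_{\rm ref})^{0.7969}/\sigma(e_{\rm ref}), \tag{8}
$$

which decreases with $e_{\rm ref}$.

A *target* is an orbit with $T_P=\tau$ and $e_{\rm ref}\le e_{\max}$. A progenitor is *allowed* if it is stable and reaches a target with $v\le V$. Two-sided eccentricity windows are treated in Sec. V A.

## III. EXACT PETERS-BASED CONSTRAINTS

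### A. Orbits of equal merger time

The isochrone $T_P=\tau$ begins at the circular orbit of radius $a_c=(256\eta\tau/5)^{1/4}$. Let $Q=p/(1-e)$ be the apocenter. Appendix A proves that, as $e$ increases along the isochrone,

$$
p\ \text{decreases},\qquad a\ \text{increases},\qquad p^3Q\ \text{increases}. \tag{9}
$$

Hence $Q$ increases, while $c_0$ and the pericenter decrease. The targets therefore form an interval $0\le e\le e_+$, and their radial ranges are nested. A subscript $+$ denotes the most eccentric target, whose radial range is $[q_+,Q_+]$.

Exactly one orbit on the isochrone has an apsis at a given $R$. We call its angular momentum $h_\tau(R)$. Every other isochrone orbit through $R$ is more eccentric, so it has $h'<h_\tau(R)\le\sqrt{a_c}$. For $R\ge a_c$ the apsis is the apocenter, and Eq. (9) gives

$$
0\le\delta\equiv-\frac{d\ln h_\tau}{d\ln R}\le\frac16. \tag{10}
$$

### B. The least recoil

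Define

$$
k(R)=\frac{h_s(R)-h_\tau(R)}{R},\qquad J=[\max(K,q_+),\,Q_+]. \tag{11}
$$

A stable progenitor can reach a target only if $R\in J$. By Eqs. (1) and (4), it then needs $v\ge k(R)$.

This bound is attained. If $h_\tau^2\le\mu R$, take the progenitor with apocenter $R$ and $h=\max(h_s,h_\tau)$. It is stable, and a tangential recoil of size $\max(0,k)$ places it on the target with an apsis at $R$.

If instead $h_\tau^2>\mu R$, then $R<a_c$. Since $h_\tau^2(a_c)=a_c\le\mu a_c$, some $R'\in(R,a_c]$ has $h_\tau^2(R')=\mu R'$. The circular progenitor at $R'$ is stable and needs no recoil.

The least recoil over all stable progenitors, phases, kick directions, and targets is therefore

$$
\boxed{v_*=\max\Big\{0,\ \min_{R\in J}k(R)\Big\}.} \tag{12}
$$

An event pair is compatible if and only if $J$ is nonempty and $v_*\le V$.

### C. Bounds on the outer orbit

Let $R_c$ be the smallest $R\ge K$ with $h_s(R)\ge\frac{91}{54}\sqrt{a_c}$. Since $h_s^2\le2R$, we have $R_c>1.4\,a_c$. We call a progenitor *wide* if $R\ge R_c$ and *compact* otherwise.

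For wide progenitors, Eqs. (5) and (10) give

$$
R^2\frac{dk}{dR}=-(1-\gamma)h_s+(1+\delta)h_\tau\le-\tfrac9{13}h_s+\tfrac76h_\tau<0. \tag{13}
$$

Let $R_1$ be the smallest $R\ge R_c$ with $k\le V$. Unless $R_1=R_c$, it is the unique root above $R_c$ of

$$
h_s(R_1)=h_\tau(R_1)+VR_1. \tag{14}
$$

It does not depend on $e_{\max}$.

By Sec. III B, allowed wide progenitors exist if and only if $Q_+\ge R_1$, and their separations fill $[R_1,Q_+]$. Equivalently, $e_{\max}$ must be at least $e_*$, the reference eccentricity of the isochrone orbit with apocenter $R_1$.

Their orbital elements obey

$$
\boxed{a_{\rm out}\ge\frac{R_1}{1+\epsilon(R_1)},\qquad
1-e_{\rm out}\le\min\left\{1,\ \max_{R_1\le R\le Q_+}\frac{[h_\tau(R)+VR]^2}{\mu R}\right\},} \tag{15}
$$

and both bounds are attained. The first follows from Eq. (4), because $R/(1+\epsilon)$ increases with $R$. Equality holds for the marginally stable orbit with apocenter $R_1$. The second follows from $1-e_{\rm out}\le h^2/(\mu R)$ and $h\le h_\tau+VR$. Equality holds for the orbit with apocenter at the maximizing $R$ and $h=\min(h_\tau+VR,\sqrt{\mu R})$.

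The derivative of $(h_\tau+VR)^2/R$ has the sign of $VR-(1+2\delta)h_\tau$. The maximum in Eq. (15) is therefore at $Q_+$ whenever $VR_1\ge\frac43h_\tau(R_1)$.

For compact progenitors we use $k\ge(h_s-\sqrt{a_c})/R$. The derivative of the right side has the sign of $\sqrt{a_c}-(1-\gamma)h_s$, which decreases with $R$. The minimum of the right side on $[K,R_c]$ is thus at an endpoint. No compact progenitor is allowed if $R_c=K$, or if

$$
h_s(R)-\sqrt{a_c}>VR\quad\text{at both }R=K\text{ and }R=R_c. \tag{16}
$$

On the other hand, if $a_c\ge K$, the circular progenitor of radius $a_c$ reaches the circular target with recoil $(\sqrt\mu-1)/\sqrt{a_c}$.

### D. Minimum-recoil-velocity maps

Fix $R\in[q_+,Q_+]$. A target through $R$ has $u'^2=2/R-1/a-p/R^2$, with either sign of $u'$. By Eq. (9), as $e$ increases, $u'^2$ grows continuously from zero to

$$
U^2=2/R-1/a_+-p_+/R^2,
$$

while $h'$ falls from $h_\tau(R)$ to $h_+=\sqrt{p_+}$.

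Suppose $h\ge h_\tau(R)$, as is true of every stable wide progenitor. Minimizing the two terms of Eq. (1) separately gives a lower bound on the least recoil $v_{\min}$ for this progenitor. Choosing the target with $|u'|=\min(|u|,U)$ gives an upper bound. Thus

$$
D(h_\tau)\le v_{\min}\le D(h_+),\qquad
D(\ell)^2=\frac{(h-\ell)^2}{R^2}+\max(0,|u|-U)^2. \tag{17}
$$

The two sides differ by at most $(h_\tau-h_+)/R$. Equation (17) brackets the allowed region in all three orbital coordinates, including the phase and the upper endpoints of $a_{\rm out}$ and $e_{\rm out}$.

## IV. CONSTRAINTS BEYOND ORBIT AVERAGING

### A. Passage-resolved evolution

Orbit averaging fails for nearly radial orbits, which radiate in short bursts at pericenter. We use the established remedy of summing Keplerian periods between bursts [10,11].

The binary follows its initial conic $(\alpha_0,p_0)$ until it first reaches pericenter, at time $t_1$. After the $n$th passage, its elements are the solution of Eq. (6) at $N=n$. We set $x=\min(1,1-\alpha p)$, so that an incoming unbound remnant radiates at the parabolic rate and is recaptured if $\alpha(1)>0$. The merger time is

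$$
T=t_1+\sum_{n\ge1}P(n), \tag{18}
$$

where $P=0$ after coalescence. The reference eccentricity is still fixed by the track. Near $e=1$ the sum reduces to the Hurwitz zeta function of Refs. [10,11]. We take this model as given and derive its consequences for the inverse problem.

### B. Comparison with the isochrone

Suppose $T=\tau$. Since $P(N)$ decreases, the sum in Eq. (18) is at least $\int_1^\infty P\,dN$, the Peters time of the state at $N=1$. That time is therefore at most $\tau$. There are two cases.

1. The initial orbit is bound and has $T_P\le\tau$. Following its track backward, we meet the isochrone at a point with $\alpha\le\alpha_0$, $p\ge p_0$, and $Q\ge R$.
2. Otherwise the evolution crosses the isochrone at some $N\in(0,1]$, because $T_P$ is continuous and diverges as $\alpha\to0^+$. Let $(\alpha,p)$ be the crossing point. Before the crossing, $p(N)\ge p$ and $x\le1$. Equation (6) then bounds $d\alpha/dN$ by $\Delta(p)$, defined below, and $|dp^{5/2}/dN|$ by $120\pi\eta$.

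In both cases there is a Peters target $(\alpha,p)$, with the same $e_{\rm ref}$, such that

$$
\alpha_0\ge\hat\alpha\equiv\alpha-\Delta(p),\qquad p_0^{5/2}\le p^{5/2}+120\pi\eta,\qquad \Delta(p)=\frac{340\pi\eta}{3p^{7/2}}. \tag{19}
$$

The apocenter $(1+\sqrt{1-\alpha p})/\alpha$ decreases with each of its arguments, and $p_0\ge p$ in the second case. Hence, in both cases,

$$
R\le\hat Q\equiv\frac{1+\sqrt{e^2+p\Delta}}{\hat\alpha}, \tag{20}
$$

where $\hat Q=\infty$ if $\hat\alpha\le0$. Along the isochrone $\hat\alpha$ and $p$ decrease, so $R\le\hat Q_+$.

Now let $(a_1,p_1)$ be the isochrone orbit with apocenter $R_1$, and put $\Delta_1=\Delta(p_1)$. Assuming $a_1\Delta_1<1$, define

$$
\kappa=\frac{1+\sqrt{p_1\Delta_1}}{1-a_1\Delta_1},\qquad
\lambda=\kappa^{1/6}\left(1+120\pi\eta\,p_1^{-5/2}\right)^{1/5}. \tag{21}
$$

Every isochrone orbit with $Q\le R_1$ has $p\ge p_1$ and $a\le a_1$, and therefore $\hat Q\le\kappa Q$.

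Take $R\ge a_c$ and write $\bar R=\min(R,R_1)$. If the target in Eq. (19) has $Q\ge\bar R$, then $\sqrt p\le h_\tau(\bar R)$. If it has $Q<\bar R$, then $\bar R\le\kappa Q$, and Eq. (10) gives $\sqrt p\le\kappa^{1/6}h_\tau(\bar R)$. Inserting these in Eq. (19), we obtain

$$
\boxed{h'\le\lambda\,h_\tau\big(\min(R,R_1)\big).} \tag{22}
$$

Equation (19) also gives $h'\le\lambda\sqrt{a_c}$ at every $R$.

The arguments of Eqs. (13) and (16) now apply with $h_\tau$ and $\sqrt{a_c}$ multiplied by $\lambda$, also in the definition of $R_c$. Let $\hat R_1$ be the corresponding value of $R_1$. Every allowed wide progenitor satisfies

$$
\hat R_1\le R\le\hat Q_+,\qquad a_{\rm out}\ge\frac{\hat R_1}{1+\epsilon(\hat R_1)},\qquad
1-e_{\rm out}\le\frac{[\lambda h_\tau(\hat R_1)+VR]^2}{\mu R}. \tag{23}
$$

The last expression is convex in $R$, so only the endpoints need checking. If $Q_+\le R_1$, compatibility also requires $\kappa Q_+\ge\hat R_1$, which bounds the decrease of $e_*$.

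The correction $\lambda$ involves only the orbit at $R_1$. There $a_1\Delta_1\simeq2/N_{\rm orb}$ for a nearly radial orbit, where $N_{\rm orb}=\tau/P$. The lower bounds therefore remain close to their Peters values however few orbits the more eccentric targets complete.

There is also a converse. Suppose a wide progenitor at apocenter reaches, with $v\le V$, an orbit with the same apocenter, $e_{\rm ref}\le e_{\max}$, and $T_P\le\tau-P/2$. Its passage-resolved lifetime is at most $P/2+T_P\le\tau$.

Now raise $h'$ toward $\sqrt R$. This lowers $e_{\rm ref}$ and does not increase the required recoil $\max(0,h_s-h')/R$. At the circular end, $T\ge5(R^{5/2}-64\pi\eta)^{8/5}/(256\eta)$, which exceeds $\tau$ for $R>1.4a_c$ and $a_c>5$. By continuity, some intermediate orbit has $T=\tau$. Resolving the passages thus raises the threshold delay by at most half an orbital period.

### C. An upper bound that needs no eccentricity

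Equation (20) gives no bound when $\hat\alpha_+\le0$. A finite bound still holds, because the remnant must reach pericenter within the delay.

The progenitor is bound, so $u'\ge-\sqrt{2\mu/R}-V$. Until $t_1$, the separation obeys $\ddot r\ge-1/r^2$. Define

$$
\rho(t)=r(t)-V(t_1-t),\qquad \phi=\dot\rho+\sqrt{2\mu/\rho}.
$$

If $\rho(0)\le0$, then $R\le V\tau$. Otherwise $\phi(0)\ge0$. While $\rho>0$ we have $\ddot\rho\ge-\mu/\rho^2$, which implies

$$
\dot\phi\ge-\sqrt{\mu/2}\,\rho^{-3/2}\phi.
$$

Hence $\phi$ stays nonnegative, that is, $d\rho^{3/2}/dt\ge-3\sqrt{\mu/2}$.

We integrate until $\rho=0$ or $t=t_1$, whichever comes first. At $t_1$, $\rho$ equals the pericenter distance $r_p$. Using $t_1\le\tau$ and restoring units,

$$
\boxed{R\le V\Delta t+\left[\tfrac92G(m_{12}+m_3)\,\Delta t^2\right]^{1/3}+r_p.} \tag{24}
$$

By Eq. (19), $r_p\le(a_c^{5/2}+120\pi\eta)^{2/5}$ in units of $GM/c^2$, which is negligible below. The same upper bound applies to the pericenter of the progenitor's outer orbit.

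## V. RESULTS

### A. Constraint atlas

#### 1. The strong-constraint band

The atlas of Ref. [1] uses two-sided eccentricity windows. The condition $Q_+\ge R_1$ applies to them unchanged, with $e_{\max}$ the upper end of the window, because the progenitor at $R=Q_+$ needs only the most eccentric target.

As $\tau$ increases, $Q_+$ increases. The scaling $h_\tau(R)=\tau^{1/8}\varphi(R\tau^{-1/4})$, with $\varphi$ decreasing, shows that the root of Eq. (14) decreases. The wide progenitors appear at the delay $\tau_*$ where the two meet. With $c_0$ evaluated at $e_{\max}$, this edge is given exactly by

$$
h_s(R_*)=\sqrt p+VR_*,\qquad p=c_0\sigma(e)=R_*(1-e),\qquad \tau_*=p^4\Theta(e)/\eta. \tag{25}
$$

For $p\ll R_*$ and $e_{\max}\ll1$, Appendix B reduces this to

$$
\tau_*\simeq2.69\times10^{-3}\,R_*^{1/2}\,\eta^{-1}\hat f^{-7/3}e_{\max}^{-42/19}. \tag{26}
$$

The exponents $(-1,-2.33,-2.21)$ account for the fitted values $(-0.868,-2.134,-1.968)$ of Ref. [1]. The remnant mass enters through $K$ and $\mu$.

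At the pivot of that fit, $(\hat f,\eta,e_{\max})=(0.005,0.15,0.05)$, with 5% mass loss, Eq. (25) gives $\tau_*=5.9\times10^8$ for the heavier remnant and $4.4\times10^8$ for the lighter. The fit gives $9.7\times10^8$ and $6.4\times10^8$. It was made to maxima sampled on a finite grid, which necessarily lie above the edge.

To find the constraint strength near the edge, suppose that $R_*>R_c$ and that no compact progenitor is allowed. Put $s=\tau/\tau_*-1$. Then $Q_+-R_1$ is of order $s$, and $h$ lies in the interval $[h_s,h_\tau+VR]$, of length $O(s)$. Both $U^2$ and $V^2-k^2$ are $O(s)$, so Eq. (17) gives $|u|=O(s^{1/2})$.

Conversely, take $R$ and $h$ in the middle thirds of their intervals, and $|u|$ below a sufficiently small multiple of $s^{1/2}$. The recoil and stability conditions then hold, because each has a margin of order $s$ and is perturbed only by $O(u^2)$.

The measure of Ref. [1], uniform in $e_{\rm out}$, $\log a_{\rm out}$, and mean anomaly, has a smooth positive density in $(R,u,h)$ near this point. The allowed volume fraction $\mathcal V$ therefore satisfies

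$$
S\equiv-\log_{10}\mathcal V=-\tfrac52\log_{10}(\tau/\tau_*-1)+O(1). \tag{27}
$$

The band is thus the edge of compatibility, where $S$ diverges. The ranges of $a_{\rm out}$ and $e_{\rm out}$ shrink as $O(s)$, but the phase range shrinks only as $s^{1/2}$. This explains why the phase is the least constrained coordinate there.

#### 2. Long delays

Reference [1] also reports a Peters-incompatible region at long delays. The model has no such region. By Eq. (3), $h_s\le VR$ for all

$$
R\ge R_0\equiv\max\left\{K,\ \big(2^{7/6}\mu K^{5/6}V^{-2}\big)^{6/11}\right\}. \tag{28}
$$

Any target with $Q\ge R_0$ can therefore be reached from a stable progenitor with apocenter $Q$. Since $Q_+$ grows without bound with $\tau$, all sufficiently long delays are compatible.

The finite search domain of the atlas does not change this. If $Q\le R_\infty\equiv(\mu+2)/V^2\simeq1.1\times10^6$, the progenitor just described lies inside that domain. If $Q>R_\infty$, a circular progenitor at $R_\infty$ suffices, since Eq. (1) gives $v^2\le(\mu+2)/R_\infty=V^2$.

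Throughout the atlas, $R_0<4.7\times10^4$. At $\tau=10^{12}$ and $\eta\ge0.05$, Appendix B gives $Q_+>6\times10^4$ whenever $c_0\le640$. This covers 48 of the 49 frequency–eccentricity pairs on the broad grid. At most 2.1% of those systems can be incompatible, whereas 12.2% are reported to be. A plausible cause is the finite sampling of targets, since $1-e_+$ becomes as small as $10^{-15}$.

### B. Constraints on selected hierarchical-merger candidates

We use the median detector-frame masses and the delays in Table III of Ref. [1], with $m_{12}$ the sum of the first event's component masses. The reference frequency is 10 Hz.

As a worked example, take GW190514→GW190521 with the remnant as the primary. Here $\tau=6.016\times10^8$, $\eta=0.2475$, $\mu=1.023$, $K=991.5$, and $a_c=295$, so $R_c=K$. Equation (14) holds at $R_1=2.923\times10^4$, where $\epsilon=0.876$, $h_s=60.94$, $h_\tau=12.19$, and $VR_1=48.75$.

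For $e_{\max}=0.02$ we find $p_+=138.3$ and $Q_+=4.54\times10^4$. Equation (15) gives $a_{\rm out}\ge0.0307$ AU and $e_{\rm out}\ge0.835$, compared with 0.0308 AU and 0.838 from the scan. On $[R_1,Q_+]$, Eq. (17) fixes the recoil map to within 5 km/s. The least recoil is about 340 km/s, and rises to about 2100 km/s for $e_{\max}=0.01$.

**Table I.** Constraints on wide progenitors, with lengths in detector-frame AU. The columns $R_1$, $a_{\min}$, and $e_*$ follow from Eqs. (14) and (15), and $R_{\max}$ from Eq. (24). Labels (1) and (2) assign the remnant to the primary and secondary. A dagger marks pairs that also admit compact progenitors.

| Pair | $R_1$ | $R_{\max}$ | $a_{\min}$ | $a_{\min}$ in [1] | $e_*$ |
|---|---|---|---|---|---|
| GW151012→GW170809† | 0.0130 | 228 | 0.00715 | 0.00728 | 0.0031 |
| GW190514→GW190521 (1) | 0.0575 | 4.31 | 0.0307 | 0.0308 | 0.018 |
| GW190514→GW190521 (2) | 0.0693 | 4.53 | 0.0368 | 0.0373 | 0.015 |
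| GW170729→GW190521 | 0.0424 | 240 | 0.0231 | 0.0237 | 0.0018 |
| GW190708→GW190915 | 0.0153 | 27.5 | 0.00828 | 0.00843 | 0.0105 |
| GW190512→GW190910 | 0.0201 | 47.4 | 0.0108 | 0.01102 | 0.0062 |
| GW170818→GW190519† | 0.0249 | 227 | 0.0136 | 0.0139 | 0.0023 |
| GW170729→GW170817A | 0.0544 | 9.72 | 0.0291 | 0.02945 | 0.012 |
| GW230729→GW231118 | 0.0091 | 41 | 0.0050 | — | 0.012 |

The exact endpoints in Table I lie less than 3% below the grid estimates. Among the first eight rows, the four with $e_*>0.01$ are precisely those found incompatible at $e_{\max}=0.01$ in Ref. [1].

Every row has $\kappa<1.06$ and $\lambda<1.01$. Resolving the passages therefore lowers $R_1$ and $a_{\min}$ by less than 0.5%, and $e_*$ by less than 2%. With this allowance, the length bounds hold for any eccentricity limit, or none. In particular, they cover all 16 entries previously classed as unreliable, and the four exclusions survive.

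Equation (23) also constrains the outer eccentricity in a case that failed the reliability test. For GW190514→GW190521 (2) with $e_{\max}=0.02$, it gives $e_{\rm out}\ge0.66$ and $R\le0.29$ AU. At looser eccentricity limits, Eq. (24) is much stronger than the Peters result. For assignment (1) with $e_{\max}=0.1$, Peters evolution admits separations up to about 58 AU, against our 4.3 AU.

Compact progenitors are excluded in all rows except the two marked, which have $a_c>K$. For GW170818→GW190519, a circular outer orbit of radius 0.00133 AU is stable and needs a recoil of only 113 km/s. It lies inside the search domain of Ref. [1], a factor of ten below the lower endpoint reported there. For GW151012→GW170809 the corresponding values are 0.00086 AU and 94 km/s.

The last row uses the source-frame masses $(13.3,7.5,11)\,M_\odot$ of Ref. [3] and a delay of 111.69 days. We assume a redshift of 0.3 and 5% mass loss. Reference [3] disfavored a stable triple after examining an outer orbit of $3.5\times10^{-4}$ AU, and left highly eccentric outer orbits aside. With recoil included, stable wide progenitors exist whenever the second event admits $e_{\rm ref}\gtrsim0.012$. For a ceiling of 100 km/s the threshold is about 0.02.

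## VI. SUMMARY AND DISCUSSION

For Peters evolution, compatibility of an event pair with a stable triple is decided by the single function $k(R)$. It yields the exact least recoil and attained lower bounds on the outer orbit. It also gives the location and strength of the constraint band. With pericenter passages resolved, Eqs. (23) and (24) constrain the progenitor for any number of remaining orbits.

The passage-resolved bounds are necessary conditions with a partial converse, and do not describe the entire allowed region. The upper endpoints of $a_{\rm out}$ and $e_{\rm out}$ are bracketed by Eq. (17), but we have no closed form for them. All results depend on the adopted stability scale and recoil ceiling. They identify possible progenitors and assign no probability to the required kick direction. Table I does not propagate mass uncertainties, although the formulas can be applied to each posterior sample.

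Both evolution models use Newtonian orbits and quadrupole emission. The lower separation bound is insensitive to errors in the lifetime. Replacing $\tau$ by $L\tau$, with $L>1$, raises $h_\tau(R)$ by at most $L^{1/6}$ for $R\ge L^{1/4}a_c$, by Eq. (10) and the scaling in Sec. V A. The threshold $e_*$ is more sensitive, because it is defined at separations where post-Newtonian corrections matter. Comparing it with data will require a consistent relativistic definition of eccentricity.

## APPENDIX A: MONOTONICITY ALONG THE ISOCHRONE

Along a track, Eq. (6) gives

$$
dT_P=\frac{5}{64\eta}\,p^4j(e)\,d\ln p,\qquad j=\frac{(1-e^2)^{-3/2}}{1+7e^2/8},\qquad
\frac{d\ln p}{de}=\frac{12}{19e}\,\frac{1+7e^2/8}{1+121e^2/304}.
$$

Let $X=p\,\xi(e)$ increase from zero along the track. Changing variables to $X^4$ gives

$$
\frac{\Theta(e)}{\xi^4}=\frac5{256}\,\frac1{X^4}\int_0^{X^4}j_X\,d(X'^4),\qquad j_X=\frac{j}{\xi^4}\frac{d\ln p}{d\ln X}.
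$$

The right side is a running average of $j_X$, so it inherits any strict monotonicity of $j_X$. We make three choices.

For $X=p$, the function $j_X=j$ increases. Hence $\Theta$ increases, and $p$ decreases at fixed $T_P$.

For $X=a$, the function $j_X=(1-e^2)^{7/2}/(1+\frac{73}{24}e^2+\frac{37}{96}e^4)$ decreases. Hence $a$ increases at fixed $T_P$.

For $X=p(1-e)^{-1/4}$, so that $X^4=p^3Q$,

$$
j_X=\frac{(1-e)^{1/2}}{(1+e)^{3/2}B(e)},\qquad B=1-\frac{29}{48}e+\frac78e^2-\frac{551}{768}e^3.
$$

The quadratic $-B'$ has negative discriminant and is positive and convex. On $[0,1]$ we therefore have $B\ge B(1)=425/768$ and $-B'\le773/768$. It follows that

$$
\frac{d\ln j_X}{de}=-\frac{2-e}{1-e^2}-\frac{B'}{B}\le-\Big(1+\frac{\sqrt3}{2}\Big)+\frac{773}{425}<0.
$$

Hence $p^3Q$ increases at fixed $T_P$, which completes the proof of Eq. (9).

## APPENDIX B: EVALUATION AT HIGH ECCENTRICITY

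Put $y=1-e^2$ and $p_\infty=c_0\sigma(1)=1.1352\,c_0$. Expanding Peters' integral [8] and Eq. (7) about $e=1$ gives

$$
\eta T_P=\tfrac3{85}\,p_\infty^4\left[y^{-1/2}-b+0.4094\,y^{1/2}+O(y^{3/2})\right],
$$

$$
\ln(p/p_\infty)=-0.4235\,y-0.173\,y^2+O(y^3).
$$

The constant $b$ is the finite part of the integral,

$$
b=-\frac{\Gamma(\frac{24}{19})\,\Gamma(-\frac12)}{2\,\Gamma(\frac{29}{38})}\left(\frac{425}{304}\right)^{-1181/2299}{}_2F_1\!\left(-\frac{1181}{2299},\frac{24}{19};\frac{29}{38};-\frac{121}{304}\right)\simeq1.4555.
$$

The eccentric orbits evaluated in Sec. V all have $y<0.1$.
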